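\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Hyp}[Theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{Rem}[Theorem]{Remark}
\newtheorem{Def}[Theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}

\begin{document}

\title[Dimension of invariant sets]
{Dimension of invariant sets of damped wave equations by a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35L70, 35B41}
\keywords{damped wave equation, invariant set, fractal dimension, maximum principle}

\begin{abstract}
We give an elementary proof of Prizzi's bound for the Hausdorff and
fractal dimension of a compact invariant set of the equation
\[
u_{tt}+\alpha u_t+\beta(x)u-\Delta u=f(x,u)
\]
in $H^1_0(\Omega)\times L^2(\Omega)$, where $\Omega\subset\R^3$ may be
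unbounded and $f$ has at most cubic growth. The proof uses neither the
linearized semiflow nor the theory of volume contraction. It counts
separated solutions directly, by inspecting the maximum of one scalar
function. The constants are those of the original theorem, except that a
factor $2$ in the bound for the fractal dimension disappears.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this note is the problem
\begin{equation}\label{wave}
\begin{aligned}
u_{tt}+\alpha u_t+\beta(x)u-\Delta u&=f(x,u)&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}
\end{equation}
where $\alpha>0$, $\Omega\subset\R^3$ is open, $-\Delta+\beta$ is positive
definite and $f$ grows at most cubically. Prizzi \cite[Sect.~3]{P} showed
that a compact invariant set $\mathcal I$ of \eqref{wave} is finite
dimensional as soon as $\partial_uf(\cdot,0)\in L^r(\Omega)$ for some
$r>3$, whether or not $f$ is dissipative. More precisely, he proved
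$\dim_H\mathcal I\le d$ and $\dim_F\mathcal I\le2d$ for every positive
integer $d$ such that
\begin{equation}\label{cond}
\frac1d\sum_{j=1}^dj^{-2/r}\le
\frac{\nu_\alpha\alpha}{M_r^{2/r}\tilde C(\mathcal I)^2}.
\end{equation}
The constants are defined in Section 2. Our purpose is to give a simpler
proof of this theorem.

For bounded domains, estimates of this kind are classical \cite{T}, and
sharp ones for small damping were found by Ilyin, Kostianko and Zelik
\cite{IKZ}. These works, like \cite{P}, rely on the volume contraction
method of Douady--Oesterl\'e and Constantin--Foias--Temam \cite{DO,CFT}.
One proves that the semiflow is uniformly differentiable, derives a
Liouville formula for the exterior powers of its differential, estimates
the resulting traces, and appeals to a general theorem based on coverings
of ellipsoids. Within that theory, Chepyzhov and Ilyin \cite{CI} showed
how to avoid the loss of a factor in passing from $\dim_H$ to $\dim_F$.
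A second method, due to Ladyzhenskaya and developed by Chueshov and
Lasiecka (see \cite[Th.~4.11]{CL}), works with differences of solutions.
It needs no differentiability, but its bounds come from coverings at a
fixed time step and do not have the form \eqref{cond}.

We shall see that differences of solutions are enough to reach
\eqref{cond}. If the difference $\Phi$ of any two nearby solutions in a
compact invariant set satisfies
\begin{equation}\label{model}
\frac d{dt}\|\Phi\|^2\le-\nu\|\Phi\|^2+\sum_j\langle\Phi,q_j\rangle^2,
\end{equation}
then the set has fractal dimension at most $\nu^{-1}\sum_j\|q_j\|^2$. To
prove this we centre a bump function at each of finitely many solutions
and add up the bumps. At a maximum of the sum, the second derivative test
says that the solutions which contribute have small variance in every
direction, and this controls the last term of \eqref{model}. The argument
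takes about a page and replaces the whole volume contraction method,
general theorem included. For \eqref{wave}, inequality \eqref{model}
follows from the energy inequality and the spectral theorem for one
compact operator. In particular, finiteness of the dimension requires
neither regularity of $\mathcal I$ or $\Omega$ nor any eigenvalue
estimate.

We retain two ideas from \cite{P}: the choice of the energy norm, which
goes back to Zhou \cite{Z}, and the Birman--Schwinger argument (cf.\
\cite{LY}) by which $M_r$ enters the final bound. Inequalities similar to
\eqref{model} for the linearized equation are a usual input of the volume
method; see \cite[Sect.~3.1]{GP} for a recent instance. The fact that a
critical point of a sum of bumps is a weighted mean of their centres is
the mean shift identity of statistics \cite{FH}. We do not know of an
earlier use of such sums to bound the dimension of an invariant set.

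Section 2 contains the hypotheses and the energy inequality. In Section 3
we prove the counting argument and then the theorem. Section 4, on which
the proof does not depend, discusses the constants and gives a bound in
closed form.

\section{Notation and preliminaries}

Throughout, $\Omega\subset\R^3$ is an arbitrary nonempty open set.
Functions are real valued, and those in $H^1_0(\Omega)$ or $L^p(\Omega)$
are extended by zero to $\R^3$.

\begin{Hyp}\label{hypA}
For some $\sigma>3/2$, the norms $\|\beta\|_{L^\sigma(B)}$ are bounded as
$B$ ranges over the unit cubes of $\R^3$. For some $\lambda_1>0$,
\[
\|u\|_{H^1_0}^2:=\int_\Omega\bigl(|\nabla u|^2+\beta u^2\bigr)\,dx
\ge\lambda_1\|u\|_{L^2}^2,\qquad u\in H^1_0(\Omega).
\]
\end{Hyp}

Since $2\sigma/(\sigma-1)<6$, the H\"older, Sobolev and Young inequalities,
summed over a tiling by unit cubes, give
$\int|\beta|u^2\le\frac12\|u\|_{H^1}^2+c\|u\|_{L^2}^2$. Hence
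$\|\cdot\|_{H^1_0}$ is equivalent to the usual norm $\|\cdot\|_{H^1}$. We
equip $H^1_0(\Omega)$ with the corresponding scalar product.

\begin{Hyp}\label{hypB}
The function $f\colon\Omega\times\R\to\R$ is measurable in $x$ and, for
a.e.\ $x$, of class $C^2$ in $u$. There are $C\ge0$ and $r\in\,]3,\infty[$
such that $|\partial_{uu}f(x,u)|\le C(1+|u|)$ and
\[
f(\cdot,0)\in L^2(\Omega),\qquad
\partial_uf(\cdot,0)\in L^r(\Omega)\cap L^\infty(\Omega).
\]
\end{Hyp}

These are the hypotheses of \cite{P}, without the requirements that
$\Omega$ be uniformly $C^2$ and that $\partial_uf(\cdot,0)\ge0$. By the
embedding $H^1_0\subset L^6$, the map $\hat f(u):=f(\cdot,u(\cdot))$ is
locally Lipschitz from $H^1_0$ to $L^2$. Solutions $(u,u_t)$ of
\eqref{wave} are understood in the mild sense: they are continuous curves
in $Z_0:=H^1_0(\Omega)\times L^2(\Omega)$ which satisfy the variation of
constants formula.

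\begin{Def}
A set $\mathcal I\subset Z_0$ is \emph{invariant} if each of its points is
the value at $t=0$ of a solution $\R\to\mathcal I$.
\end{Def}

Two of the constants in \eqref{cond} are
\begin{gather*}
\nu=\nu_\alpha:=\frac{\lambda_1\alpha}
{\sqrt{\alpha^2+4\lambda_1}\,\bigl(\alpha+\sqrt{\alpha^2+4\lambda_1}\bigr)},\\
\tilde C(\mathcal I):=\|\partial_uf(\cdot,0)\|_{L^r}
+C\Bigl(1+\sup_{(u,v)\in\mathcal I}\|u\|_{L^\infty}\Bigr)
\sup_{(u,v)\in\mathcal I}\|u\|_{L^r}.
\end{gather*}
To define the third, let $\mathcal N(W)$ be the number of negative
eigenvalues of $-\Delta+\beta-W^2$, that is, the largest dimension of a
subspace of $H^1_0(\Omega)$ on which
$\|\phi\|_{H^1_0}^2-\|W\phi\|_{L^2}^2$ is negative definite. Then $M_r$ is
any constant, for instance the best one, in the Cwikel--Lieb--Rozenblum
type inequality
\begin{equation}\label{CLR}
\mathcal N(W)\le M_r\|W\|_{L^r}^r,\qquad W\in L^r(\Omega).
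\end{equation}
An elementary proof that such a constant exists is given in Section 4.

Put $\delta:=\lambda_1\alpha/(\alpha^2+4\lambda_1)$. On $Z_0$ we use the
Hilbert norm
\[
\|(u,v)\|_{Z_0}^2:=\|u\|_{H^1_0}^2+\|v+\delta u\|_{L^2}^2.
\]
It is equivalent to the product norm, so it defines the same dimensions.

\begin{Lemma}\label{energy}
Let $\Phi$ be the difference of two solutions $(u_1,\partial_tu_1)$ and
$(u_2,\partial_tu_2)$ of \eqref{wave}. Then $\|\Phi\|_{Z_0}^2$ is of class
$C^1$ in time, and
\[
\frac d{dt}\|\Phi\|_{Z_0}^2\le-2\nu\|\Phi\|_{Z_0}^2
+\frac1\alpha\|\hat f(u_1)-\hat f(u_2)\|_{L^2}^2.
\]
\end{Lemma}

\begin{proof}
The function $w=u_1-u_2$ solves $w_{tt}+\alpha w_t+\beta w-\Delta w=g$,
where $g=\hat f(u_1)-\hat f(u_2)$ is continuous into $L^2$. Set
$\psi=w_t+\delta w$, $X=\|w\|_{H^1_0}$ and $Y=\|\psi\|_{L^2}$. Multiplying
by $\psi$ we get
\begin{equation}\label{identity}
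\frac12\frac d{dt}(X^2+Y^2)=-\delta X^2-(\alpha-\delta)Y^2
+\delta(\alpha-\delta)\langle w,\psi\rangle_{L^2}+\langle g,\psi\rangle_{L^2}.
\end{equation}
As usual, this computation is legitimate when $g$ is $C^1$ in time and the
initial datum lies in the domain of the generator. The integrated
identity extends to mild solutions by density, and its integrand is
continuous.

With $k=\alpha/\sqrt{\alpha^2+4\lambda_1}$ we have $\nu=\alpha(1-k)/4$ and
$\delta=(1+k)\nu<\alpha$. Thus $\delta-\nu=k\nu$ and
$\alpha/2-\delta-\nu=\alpha k(1+k)/4$ are positive, and their product is
$\alpha k^2\delta/4=\alpha^2\delta^2/(4\lambda_1)$. Therefore
\[
\delta(\alpha-\delta)\langle w,\psi\rangle_{L^2}
\le\frac{\alpha\delta}{\sqrt{\lambda_1}}XY
\le(\delta-\nu)X^2+\Bigl(\frac\alpha2-\delta-\nu\Bigr)Y^2.
\]
Insert this and
$\langle g,\psi\rangle_{L^2}\le\frac\alpha2Y^2+\frac1{2\alpha}\|g\|_{L^2}^2$
in \eqref{identity}.
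\end{proof}

\section{Dimension of invariant sets}

For a compact set $\mathcal K$, let $n_{\mathcal K}(\epsilon)$ be the least
number of balls of radius $\epsilon$ that cover it. Recall that
\[
\dim_H\mathcal K\le\dim_F\mathcal K:=\limsup_{\epsilon\to0}
\frac{\log n_{\mathcal K}(\epsilon)}{\log(1/\epsilon)}.
\]
We begin with the counting argument.

\begin{Prop}\label{count}
Let $\mathcal K$ be a compact subset of a real Hilbert space $H$, and let
$\nu>0$. Let $\mathcal T$ be a family of continuous curves
$\R\to\mathcal K$ such that $\mathcal K=\{x(0)\mid x\in\mathcal T\}$ and
$\|x-\tilde x\|^2$ is differentiable for all $x,\tilde x\in\mathcal T$.
Suppose that for every $\xi\in\mathcal K$ there are an open neighbourhood
$O_\xi$ and a finite set $Q_\xi\subset H$ such that, for
$x,\tilde x\in\mathcal T$,
\begin{equation}\label{local}
\frac d{dt}\|x-\tilde x\|^2\le-\nu\|x-\tilde x\|^2
+\sum_{q\in Q_\xi}\langle x-\tilde x,q\rangle^2
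\end{equation}
at every time at which both curves are in $O_\xi$. Then $\dim_F\mathcal K$
is finite, and
\[
\dim_F\mathcal K\le\frac1\nu\sup_{\xi\in\mathcal K}\sum_{q\in Q_\xi}\|q\|^2.
\]
\end{Prop}

\begin{proof}
Select finitely many $O_\xi$ covering $\mathcal K$, and let $b$ be any
number strictly larger than the corresponding sums
$\sum_{q\in Q_\xi}\|q\|^2$. It suffices to prove
$\dim_F\mathcal K\le b/\nu$. Choose $\rho>0$ so that every subset of
$\mathcal K$ of diameter at most $2\rho$ lies in a selected $O_\xi$. Fix an
integer $m\ge2$ with $\eta:=b/(2m)<\nu$.

Given $0<\epsilon<\rho$, take a maximal family
$x_1,\dots,x_N\in\mathcal T$ with $\|x_i(0)-x_j(0)\|\ge2\epsilon$ for
$i\ne j$. Then $n_{\mathcal K}(2\epsilon)\le N$. Define $T>0$ by
$\epsilon^2e^{(\nu-\eta)T}=\rho^2$, put
$y_i(t):=\epsilon^{-1}e^{\nu t/2}x_i(t)$, and consider
\[
F(t,z):=\sum_{i=1}^N\bigl(e^{\eta t}-\|y_i(t)-z\|^2\bigr)_+^{m+1},
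\qquad(t,z)\in[-T,0]\times H.
\]
We claim that $F\le1$. This is true at $t=0$, where at most one term is
nonzero.

Projecting $z$ onto the convex hull of $y_1(t),\dots,y_N(t)$ does not
decrease $F(t,z)$, and the pairs $(t,z)$ with $z$ in that hull form a
compact set. So $F$ attains its maximum at some point $(s,\zeta)$. Suppose
that $F(s,\zeta)>1$. Then $s<0$. Set
\[
h_i:=\bigl(e^{\eta s}-\|y_i(s)-\zeta\|^2\bigr)_+,\qquad
p_i:=h_i^m\Big/\sum_jh_j^m.
\]
For $q\in H$, the first and second derivative tests for
$\tau\mapsto F(s,\zeta+\tau q)$ read
\[
\sum_ih_i^m\langle y_i(s)-\zeta,q\rangle=0,\qquad
2m\sum_ih_i^{m-1}\langle y_i(s)-\zeta,q\rangle^2\le\|q\|^2\sum_ih_i^m.
\]
Since $h_i\le e^{\eta s}$, they imply
\begin{equation}\label{variance}
\zeta=\sum_ip_iy_i(s),\qquad
\sum_ip_i\langle y_i(s)-\zeta,q\rangle^2\le\frac{e^{\eta s}}{2m}\|q\|^2.
\end{equation}

Now keep the weights fixed and let the centre move:
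$z(t):=\sum_jp_jy_j(t)$. Each of the functions
\begin{equation}\label{bary}
\|y_i-z\|^2=\sum_jp_j\|y_i-y_j\|^2-\frac12\sum_{j,l}p_jp_l\|y_j-y_l\|^2
\end{equation}
is differentiable in $t$. The points $x_i(s)$ with $p_i>0$ have mutual
distances at most $2\epsilon e^{(\eta-\nu)s/2}\le2\rho$, so they lie in one
selected $O_\xi$. For two such indices, \eqref{local} says that
$\frac d{dt}\|y_i-y_j\|^2\le\sum_{q\in Q_\xi}\langle y_i-y_j,q\rangle^2$ at
$t=s$. We use \eqref{bary}, the same identity for the numbers
$\langle y_i,q\rangle$, and then \eqref{variance}. At $t=s$ this gives
\begin{align*}
\frac d{dt}\sum_ip_i\|y_i-z\|^2
&=\frac12\sum_{i,j}p_ip_j\frac d{dt}\|y_i-y_j\|^2\\
&\le\sum_{q\in Q_\xi}\sum_ip_i\langle y_i-\zeta,q\rangle^2
<\frac{b\,e^{\eta s}}{2m}=\eta e^{\eta s}.
\end{align*}
Consequently, at $t=s$,
\[
\frac d{dt}F(t,z(t))=(m+1)\Bigl(\sum_jh_j^m\Bigr)
\Bigl(\eta e^{\eta s}-\frac d{dt}\sum_ip_i\|y_i-z\|^2\Bigr)>0.
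\]
As $z(s)=\zeta$ and $s<0$, this contradicts maximality. The claim is
proved.

Cover $\mathcal K$ by $L:=n_{\mathcal K}(\rho/2)$ balls of radius $\rho/2$.
One of them, with centre $c$, contains $x_i(-T)$ for at least $N/L$
indices. For these indices and $z_0:=\epsilon^{-1}e^{-\nu T/2}c$ we have
$\|y_i(-T)-z_0\|^2\le e^{-\eta T}/4$. Hence
$1\ge F(-T,z_0)\ge(N/L)(\frac34e^{-\eta T})^{m+1}$, that is,
\[
N\le L\,(4/3)^{m+1}(\rho/\epsilon)^{2(m+1)\eta/(\nu-\eta)}.
\]
Since $L$, $\rho$ and $m$ do not depend on $\epsilon$, we obtain
$\dim_F\mathcal K\le2(m+1)\eta/(\nu-\eta)$. The right-hand side tends to
$b/\nu$ as $m\to\infty$.
\end{proof}

\begin{Rem}
The bound is attained by the constant curves in the closed unit ball of
$\R^n$, with $Q_\xi$ equal to $\sqrt\nu$ times an orthonormal basis.
\end{Rem}

The main theorem of \cite{P} is contained in the following statement.

\begin{Theorem}\label{main}
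Assume Hypotheses \ref{hypA} and \ref{hypB}, and let
$\mathcal I\subset Z_0$ be a compact invariant set of \eqref{wave}. Then
$\dim_F\mathcal I$ is finite. Moreover,
\[
\dim_H\mathcal I\le\dim_F\mathcal I\le d
\]
for every positive integer $d$ which satisfies \eqref{cond}.
\end{Theorem}

\begin{proof}
We apply Proposition \ref{count} to the solutions $\R\to\mathcal I$. Fix
$\xi=(\bar u,\bar v)\in\mathcal I$ and put
$V:=\partial_uf(\cdot,\bar u(\cdot))$. By Hypothesis \ref{hypB},
\begin{equation}\label{potential}
|V-\partial_uf(\cdot,0)|\le C(1+|\bar u|)|\bar u|,
\end{equation}
so $V\in L^r+L^3$. Multiplication by $V$ is therefore compact from $H^1_0$
to $L^2$. Indeed, this holds for bounded multipliers with bounded support
by Rellich's theorem. These are dense in $L^p$ for $p=3$ and $p=r$, and
$\|W\phi\|_{L^2}\le c\|W\|_{L^p}\|\phi\|_{H^1_0}$ for both exponents. The
spectral theorem gives an orthonormal sequence $(\phi_j)$ in $H^1_0$ and
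numbers $\mu_1\ge\mu_2\ge\dots\ge0$ tending to zero such that
\[
\|Vw\|_{L^2}^2=\sum_j\mu_j\langle w,\phi_j\rangle_{H^1_0}^2,
\qquad w\in H^1_0(\Omega).
\]
Let $n\ge0$ be the number of indices with $\mu_j\ge\alpha\nu$.

For $u_1,u_2\in H^1_0$, write $w=u_1-u_2$ and
$h=|u_1-\bar u|+|u_2-\bar u|$. By the mean value theorem,
\[
|\hat f(u_1)-\hat f(u_2)-Vw|\le C(1+|\bar u|+h)\,h\,|w|.
\]
As $u_1,u_2\to\bar u$ in $H^1_0$, the coefficient of $|w|$ tends to zero in
$L^3$. Thus
$\|\hat f(u_1)-\hat f(u_2)\|_{L^2}^2\le\|Vw\|_{L^2}^2+o(1)\|w\|_{H^1_0}^2$.
Since $\mu_{n+1}<\alpha\nu$, for $u_1,u_2$ in a neighbourhood of $\bar u$ we
have
\[
\|\hat f(u_1)-\hat f(u_2)\|_{L^2}^2\le\alpha\nu\|w\|_{H^1_0}^2
+\sum_{j=1}^n\mu_j\langle w,\phi_j\rangle_{H^1_0}^2.
\]
Note that $\langle w,\phi_j\rangle_{H^1_0}$ is the scalar product in $Z_0$
of $(w,w_t)$ with the unit vector $(\phi_j,-\delta\phi_j)$. So Lemma
\ref{energy} yields \eqref{local}, with $Q_\xi$ consisting of the vectors
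$\sqrt{\mu_j/\alpha}\,(\phi_j,-\delta\phi_j)$, $j\le n$. By Proposition
\ref{count}, $\dim_F\mathcal I$ is finite and
\begin{equation}\label{spectral}
\dim_F\mathcal I\le\sup_{\xi\in\mathcal I}\frac1{\alpha\nu}\sum_{j=1}^n\mu_j,
\end{equation}
where $n$ and the $\mu_j$ depend on $\xi$.

Now let $d$ satisfy \eqref{cond}. Then $\tilde C(\mathcal I)$ is finite,
and $\|V\|_{L^r}\le\tilde C(\mathcal I)$ by \eqref{potential}. If
$0<\mu<\mu_j$, the form $\|\phi\|_{H^1_0}^2-\mu^{-1}\|V\phi\|_{L^2}^2$ is
negative definite on the span of $\phi_1,\dots,\phi_j$, so
$j\le M_r\mu^{-r/2}\tilde C(\mathcal I)^r$ by \eqref{CLR}. Hence
\begin{equation}\label{decay}
\mu_j\le\kappa j^{-2/r},\qquad\kappa:=M_r^{2/r}\tilde C(\mathcal I)^2.
\end{equation}
Condition \eqref{cond} reads $\kappa\sum_{j\le d}j^{-2/r}\le\alpha\nu d$.
It implies $\kappa(d+1)^{-2/r}<\alpha\nu$, whence $n\le d$ and
$\sum_{j\le n}\mu_j\le\alpha\nu d$. By \eqref{spectral},
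$\dim_F\mathcal I\le d$.
\end{proof}

\section{Explicit bounds: the constants and the attractor}

In \cite{P}, inequality \eqref{CLR} is drawn from an abstract form of the
Cwikel--Lieb--Rozenblum theorem. Because $r>3$, the dyadic subdivision of
Birman and Solomyak \cite{BS} suffices.

\begin{Prop}
Under Hypothesis \ref{hypA}, inequality \eqref{CLR} holds with a finite
constant $M_r$.
\end{Prop}

\begin{proof}
Choose $\lambda_0>0$ with $\lambda_0\|\phi\|_{H^1}^2\le\|\phi\|_{H^1_0}^2$
on $H^1_0(\Omega)$. Let $B$ be a cube of side $\ell\le1$. If $\ell=1$ or
$\int_B\phi=0$, the H\"older and Sobolev--Poincar\'e inequalities and
scaling give
\[
\int_BW^2\phi^2\le c_r\Bigl(\ell^{r-3}\int_B|W|^r\Bigr)^{2/r}
\|\phi\|_{H^1(B)}^2,
\]
where $c_r$ depends only on $r$. Call a dyadic cube of side $\ell\le1$
\emph{bad} if $\ell^{r-3}\int_B|W|^r>\theta:=(\lambda_0/c_r)^{r/2}$. At most
$2^{-i(r-3)}\theta^{-1}\|W\|_{L^r}^r$ cubes of side $2^{-i}$ are bad, so
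the total number $J$ of bad cubes is at most
$(1-2^{3-r})^{-1}\theta^{-1}\|W\|_{L^r}^r$. Start from the tiling by unit
cubes, and split bad cubes into eight until none is left. The final tiling
has at most $8J$ cubes of side less than $1$. If $\phi$ has mean zero on
each of them, summation gives $\|W\phi\|_{L^2}^2\le\|\phi\|_{H^1_0}^2$.
Hence $\mathcal N(W)\le8J$.
\end{proof}

The proof of Theorem \ref{main} also gives a bound in closed form. Let
$\tilde C(\mathcal I)$ be finite and put $D:=(\kappa/(\alpha\nu))^{r/2}$.
By \eqref{decay} we have $n\le D$, so the right-hand side of
\eqref{spectral} is at most $D^{2/r}\int_0^Ds^{-2/r}\,ds$. Therefore
\begin{equation}\label{closed}
\dim_H\mathcal I\le\dim_F\mathcal I\le
\frac r{r-2}\,\frac{M_r\,\tilde C(\mathcal I)^r}{(\alpha\nu_\alpha)^{r/2}}.
\end{equation}
This implies the two closed bounds of \cite{P}, which have
$(r/(r-2))^{r/2}$ and $2(r/(r-2))^{r/2}$ in place of $r/(r-2)$.

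\begin{Rem}
If $\Omega$ is uniformly $C^2$, the regularity theorem of \cite{Preg}
shows that the first components of the points of $\mathcal I$ are bounded
in the domain of $-\Delta+\beta$, hence in $L^2\cap L^\infty$. Then
$\tilde C(\mathcal I)$ is finite and \eqref{cond} holds for all large $d$.
This fact, which \cite{P} also takes from \cite{Preg}, was not used in the
proof of Theorem \ref{main}.
\end{Rem}

\begin{Rem}
As $\alpha\to\infty$ we have $\alpha\nu_\alpha\to\lambda_1/2$. So
\eqref{closed} is uniform for large $\alpha$ along any family of compact
invariant sets on which $\tilde C$ is bounded. The global attractors of
the dissipative equations in \cite[Sect.~4]{P} form such a family.
\end{Rem}

\end{document}
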